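# A dichotomy for spectra of monadic second order sentences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak K$ be a hereditary class of finite ordered binary structures, defined by a monadic second order sentence. We show that either all monadic spectra over $\mathfrak K$ are eventually periodic, or every set whose unary notation lies in the linear time hierarchy is such a spectrum. The dividing line is bounded clique-width. If $\mathfrak K$ has at most exponential growth there are no other spectra, so the monadic problems of Scholz and Asser are solved over $\mathfrak K$.

## Introduction

For a class $\mathfrak K$ of finite structures, let $\mathrm{Spec}(\mathfrak K)$ be the family of the sets $\{|M| : M\in\mathfrak K,\ M\models\varphi\}$, where $\varphi$ is a monadic second order sentence. Scholz's problem over $\mathfrak K$ is to describe this family. Asser's problem is whether it is closed under complement; for unrestricted $\mathfrak K$ this is Open Question 3 of [DJMM12].

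Gurevich and Shelah [GS03] proved that monadic spectra with one unary function are eventually periodic. Shelah [Sh04] and Fischer and Makowsky [FM04] extended this to classes built by operations of bounded width. Shelah's aim was to identify the classes which behave like a unary function. We prove that, among definable hereditary classes of ordered binary structures, bounded width is also necessary, and that the failure of periodicity is always drastic.

Let $\mathrm{Lin}$ be the family of sets $S$ of positive integers such that $\{1^n:n\in S\}$ is in the linear time hierarchy. It contains every set recognizable in linear space from binary notation, hence every set defined by a bounded formula of arithmetic. A class is *hereditary* if it is closed under induced substructures. It has *exponential growth* if it has at most $2^{O(n)}$ members of size $n$, up to isomorphism.

**0.1 Theorem.** *Let $\mathfrak K$ be a hereditary class of finite linearly ordered structures, in a finite vocabulary of unary and binary predicates. Assume that $\mathfrak K$ is defined by a monadic second order sentence and has arbitrarily large members.*

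1. *If $\mathfrak K$ has bounded clique-width, then $\mathrm{Spec}(\mathfrak K)$ is the family of eventually periodic sets.*
2. *If $\mathfrak K$ has unbounded clique-width, then $\mathrm{Lin}\subseteq\mathrm{Spec}(\mathfrak K)$.*
3. *If $\mathfrak K$ has unbounded clique-width and exponential growth, then $\mathrm{Spec}(\mathfrak K)=\mathrm{Lin}$.*

*In particular, $\mathrm{Spec}(\mathfrak K)$ is closed under complement whenever $\mathfrak K$ has exponential growth.*

Part (1) is the known theorem; (2) and (3) are new. The closest earlier result is that of Courcelle and Oum [CO07]: unbounded clique-width yields arbitrarily large definable grids. Such a grid may be tiny compared with the model, so it need not tell a sentence the size of the model. Dawar and Kopczyński [DK17] obtained rich families of first order spectra for planar graphs and graphs of bounded degree, where the models can be designed by hand.

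In §1 we characterize the classes of ordered binary structures on which addition is definable. The condition is a quantitative opposite of Shelah's weak decomposability. In §2 we find members of $\mathfrak K$ of *every* size which satisfy it. No grid theorem is used in either section. In §3 we prove the upper bound, which also settles minor-closed classes containing the planar graphs. The unrestricted Asser problem remains open.

**0.2 Example.** 1) View a permutation as two linear orders. Forbidding a finite nonempty set of patterns gives a definable hereditary class of exponential growth [MT04]. So every infinite class of this kind has one of just two families of spectra, and both are closed under complement.

2) Heredity is needed, since square grids have only square sizes. Definability is needed too. The ordered cycles with lengths in any set $S\subseteq\{3,4,\dots\}$, together with their substructures, have bounded clique-width and have $S$ as a spectrum.

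**0.3 Notation.** 1) "Formula" and "definable" refer to monadic second order logic. $\mathrm{Th}^q(M)$ is the theory of $M$ up to quantifier depth $q$.

2) Put $\exp_0(k)=k$ and $\exp_{h+1}(k)=2^{\exp_h(k)}$. A function is *elementary* if it is nondecreasing and bounded by some $\exp_h$.

3) A *block* of a subset of an ordered set is a maximal interval contained in it.

4) The linear time hierarchy consists of the languages accepted in linear time with a bounded number of alternations. These are exactly the languages definable on words with addition of positions [MO97]. They include all logarithmic space languages [Ne70].

## §1 Unbreakable models

**1.1 Context.** $\tau$ is a finite vocabulary of unary and binary predicates containing $<$. A *model* is a finite $\tau$-structure linearly ordered by $<$.

Following Kanté and Rao [KR13], fix a sufficiently large finite field $\mathbb F$, of size $Q$, with an automorphism $a\mapsto\bar a$ of order two. For $x\ne y$, code the truth values of all $R(x,y)$ and $R(y,x)$ injectively by an element $N(x,y)\in\mathbb F$, so that $N(y,x)=\overline{N(x,y)}$. The code is the same for all models. Put $N(x,x)=0$. The *row of $x$ over $Y$* is $(N(x,y))_{y\in Y}$.

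**1.2 Definition.** 1) $\rho(X,Y)$ is the rank of the submatrix $N[X,Y]$. The *cut rank* of $A$ is $\kappa(A)=\rho(A,M\setminus A)$. For disjoint $A,C$ let
$$\lambda(A,C)=\min\{\kappa(X):A\subseteq X\subseteq M\setminus C\}.$$

2) $M$ is *$f$-unbreakable* if $\min(|A|,|M\setminus A|)\le f(\kappa(A))$ for all $A\subseteq M$. It is *$(f,w)$-unbreakable* if this holds whenever $\kappa(A)<w$.

3) $W\subseteq M$ is *well-linked* if $\kappa(A)\ge\min(|W\cap A|,|W\setminus A|)$ for all $A$.

4) The *rank-width* of $M$ is the least $k$ such that $M$ is the set of leaves of a subcubic tree in which every edge determines a cut of rank at most $k$.

**1.3 Fact.**

(a) $\rho(X_1,Y_1)+\rho(X_2,Y_2)\ge\rho(X_1\cup X_2,Y_1\cap Y_2)+\rho(X_1\cap X_2,Y_1\cup Y_2)$; see [Ou05].

(b) Hence $\kappa$ is submodular. It is invariant under complement, so also $\kappa(A\setminus B)+\kappa(B\setminus A)\le\kappa(A)+\kappa(B)$. Moving one element across a cut, or deleting it from the model, changes the rank by at most one.

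(c) The elements of $A$ have at most $Q^{\kappa(A)}$ different rows over $M\setminus A$. Elements in different blocks of $A$ have different rows, because of $<$. So $A$ has at most $Q^{\kappa(A)}$ blocks.

(d) If $\kappa(A)=j$, there are $\alpha:A\to\mathbb F^j$ and $\beta:M\setminus A\to\mathbb F^j$ with $N(y,x)=\alpha(y)\cdot\beta(x)$ for $y\in A$, $x\notin A$. Regard these labels as unary predicates. Then $M$ is defined without quantifiers in the disjoint union of $(A,\alpha)$ and $(M\setminus A,\beta)$. By the composition theorem, their depth $q$ theories determine $\mathrm{Th}^q(M)$. For fixed $q$, the number of such theories is elementary in $j$.

(e) A class has bounded clique-width iff it has bounded rank-width [KR13]. A model of rank-width greater than $k$ has a well-linked set of size $k$. This is proved in [OS06, §5] for every integer valued symmetric submodular function which is $0$ on $\emptyset$ and at most $1$ on singletons.

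The next claim is a form of Tutte's linking theorem; compare [Ou05].

**1.4 Claim.** *There is a formula $\mathrm{link}(A,C)$ which says that $A,C$ are disjoint and $|A|=|C|=\lambda(A,C)$.*

*Proof.* For disjoint $A,C$ we show that the condition is equivalent to

$\circledast$ for some $S$ disjoint from $A\cup C$, both the rows and the columns of $N[A\cup S,C\cup S]$ are linearly independent.

This is expressible, since a vector is a $Q$-tuple of sets and sums can be evaluated along $<$.

Assume $\circledast$. Then $|A|=|C|$. If $A\subseteq X\subseteq M\setminus C$, delete the rows in $S\setminus X$ and the columns in $S\cap X$. This leaves a submatrix of $N[X,M\setminus X]$ of rank at least $|A|$. So $\lambda(A,C)=|A|$.

Conversely, for disjoint $S,T\subseteq M\setminus(A\cup C)$ let $h(S,T)$ be the minimum of
$$\rho(A\cup S\cup X,\ C\cup S\cup X')-|S|$$
over the partitions $(X,X')$ of $M\setminus(A\cup C\cup S\cup T)$. If $u$ is in this last set, 1.3(a) gives
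$$h(S\cup\{u\},T)+1+h(S,T\cup\{u\})\ge 2h(S,T).$$
So $u$ can be added to $S$ or to $T$ without lowering $h$. Start from $h(\emptyset,\emptyset)=\lambda(A,C)$ and use up all the elements. We get $\rho(A\cup S,C\cup S)\ge|S|+\lambda(A,C)$, as required. $\square_{1.4}$

**1.5 Claim.** *For every elementary $f$ there is a formula which defines $x+y=z$ in every $f$-unbreakable model, its universe being identified with $\{0,\dots,n-1\}$ by $<$.*

*Proof.* We may use a fixed number of set parameters: whether a relation is addition is a first order property, so they can be quantified away. We may ignore models of bounded size. Assume $f(k)\ge k$ and put $p(k)=2f(k)$.

Every tree as in 1.2(4) has an edge with at least $n/3$ leaves on each side. So by 1.3(e) there is a well-linked set $W$ with
$$n\le 3f(|W|+1).\tag{1}$$
Take $W$ as a parameter, and represent a number $1\le k\le|W|$ by the $k$-th element of $W$. Call $k\ge1$ *admissible* if $f(k)<|W|$.

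By 1.3(b), each $\lambda(\cdot,C)$ is the rank function of a matroid on $M\setminus C$. Call $A$ *measurable* if either $A\subseteq W$, or $A\cap W=\emptyset$ and $\lambda(A,W)=|A|$. Subsets of measurable sets are measurable.

$(*)_1$ The relation "$A,B$ are measurable and $|A|=|B|$" is definable.

[Why? A set $A$ disjoint from $W$ is measurable iff $\mathrm{link}(A,W')$ holds for some $W'\subseteq W$; take for $W'$ a basis of $W$ in the matroid $\lambda(\cdot,A)$. As $W$ is well-linked, two subsets $W',W''$ of $W$ have equal size iff $\mathrm{link}(W'\setminus W'',W''\setminus W')$.]

$(*)_2$ If $k$ is admissible, every $X$ with $|X|\ge p(k)$ contains a measurable set of size $k$.

[Why? If $|X\cap W|<k$ then $|X\setminus W|>f(k)$. Since also $|W|>f(k)$, unbreakability gives $\lambda(X\setminus W,W)>k$.]

$(*)_3$ Fix $h$. Let $k$ be admissible, and let consecutive elements of $R$ be at least $p(k)$ apart. Let $R^-$ be $R$ without its last element. Then one formula, with $k,R$ as parameters, expresses $|X|=|Y|$ for all $X,Y\subseteq R^-$ of size at most $\exp_h(k)$.

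[Why? Let $E_m$ be the relation $|X|=|Y|\le m$ on subsets of $R^-$. For $z\in R^-$ let $I_z=[z,z')$, where $z'$ is the next element of $R$. Say that $S$ *numbers* $X$ if, whenever $z$ is the $r$-th element of $X$, the set $S\cap I_z$ is measurable of size $r$. By $(*)_1$ this is expressible: the first size is one, and each next size is one larger. By $(*)_2$ such an $S$ exists if $|X|\le k$. Comparing the last sizes with each other and with $k$ defines $E_k$.

Next we define $E_{m2^m+m-1}$ from $E_m$, uniformly in $m$, using counters as in Stockmeyer [St74]. If $E_m(R^-,R^-)$ holds, the two relations coincide. Otherwise "$|G|=m$" is expressible. Cut $X$ into consecutive groups of size $m$ and a shorter remainder. Guess a subset of $X$ which writes the $m$-bit numerals $0,1,2,\dots$ on the groups. This can be checked, since $E_m$ matches corresponding bit positions. Do the same for $Y$. Then compare the last numerals, if any, and the sizes of the remainders. Repeating this $h$ times proves $(*)_3$.]

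So far we can count only sparse sets. To reach every element we handle unboundedly many scales with one formula. Put
$$k_0=1,\qquad k_t=3\cdot2^{k_{t-1}}p(k_{t-1}).$$
Let $n_t$ be the least power of two with $n_t\ge2p(k_{t+1})$, and let $R_t$ be the set of multiples of $n_t$ in $M$. Let $T$ be maximal such that $k_T$ is admissible and $n_T<n$. It exists for large $n$, by (1). By maximality, either $n\le n_{T+1}$ or $n\le3f(f(k_{T+1})+1)$. Hence there is $h$, depending only on $f$, such that
$$n_{t+1}\le\exp_h(k_t)\ \text{ for all }t,\qquad n\le\exp_h(k_T).\tag{2}$$
Take as parameters $R_0$ and the set of representatives of $k_0,\dots,k_T$. We can now quantify over $t\le T$.

$(*)_4$ With one more parameter, the relation "$x\in R_t$" is definable.

[Why? For $1\le t\le T$, cut $M$ from left to right into shortest intervals containing a measurable $k_t$-set, and join the leftover to the last of them. Call these the *$t$-cells*. By $(*)_2$ their lengths are between $k_t$ and $2p(k_t)\le n_{t-1}$. The *head* of a $t$-cell is its shortest initial segment containing a measurable $k_{t-1}$-set. Its length is between $k_{t-1}$ and $p(k_{t-1})$.

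Let $H_t$ consist of the points which lie in the head of a $t$-cell, but in no head of an $s$-cell with $s<t$. The sets $H_t$ are pairwise disjoint. Cells, heads and $H_t$ are definable uniformly in $t$, by $(*)_1$.

Every $t$-cell meets $H_t$. Indeed, for $1\le s<t$ its first $k_{t-1}$ points meet at most $3k_{t-1}/k_s$ of the $s$-cells. The heads of these cells contain at most
$$3k_{t-1}\,p(k_{s-1})/k_s\le 2^{-s}k_{t-1}$$
points. The sum over $s$ is less than $k_{t-1}$.

Let the new parameter $P$ contain, for each $t$, exactly those points of $H_t$ whose $t$-cell meets $R_t$. Then a $t$-cell meets $R_t$ iff it meets $P\cap H_t$.

Finally, $x\in R_t$ iff $x\in R_0$ and, for all $1\le s\le t$, the $s$-cell of $x$ meets $R_s$. This follows by induction, since $R_s\subseteq R_{s-1}$ and an $s$-cell contains at most one element of $R_{s-1}$.]

Let $x_t$ be the greatest element of $R_t$ not exceeding $x$, and put $x_{T+1}=0$. Then
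$$x=(x\bmod n_0)+\sum_{t\le T}\bigl|R_t\cap[x_{t+1},x_t)\bigr|\cdot n_t$$
is the mixed radix expansion of $x$. The lowest digit is below the constant $n_0$. The $t$-th digit is the size of a definable subset of $R_t^-$. For $t<T$, so is the radix $n_{t+1}/n_t=|R_t\cap[0,n_{t+1})|$.

By $(*)_3$ and (2) we can compare these sizes. We can also compare sums of them, by splitting the sets into pieces and matching the pieces. To express $x+y=z$, guess the set of positions $t$ which receive a carry, and check the usual equation at each position. $\square_{1.5}$

**1.6 Conclusion.** *One formula defines addition on all members of a class of models iff, for some elementary $f$, all its members are $f$-unbreakable.*

*Proof.* One direction is 1.5. Suppose addition is definable. By 0.3(4), $|X|=|Y|$ is then defined by a formula, of depth $q$ say. Given $A$, let $m=\min(|A|,|M\setminus A|)$. For $r\le m$ choose $X_r\subseteq A$ and $Y_r\subseteq M\setminus A$ of size $r$. The formula holds of $(X_r,Y_{r'})$ iff $r=r'$. So by 1.3(d) the theories $\mathrm{Th}^q(A,\alpha,X_r)$ are distinct, and $m$ is bounded by an elementary function of $\kappa(A)$. $\square_{1.6}$

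## §2 What heredity gives

**2.1 Discussion.** In this section $\mathfrak K$ is a hereditary class of models of unbounded rank-width, defined by a sentence of depth $q\ge1$. We want unbreakable members of every size. We start from a large one and descend in small steps. Deleting an element damages unbreakability, and the damage must be repaired without passing through a badly breakable model.

Replacing a piece by a smaller one with the same theory is the method of [Sh04, §1]; see also [LRSZ18]. Here heredity makes the bounds elementary. For this we use a chain of minimum cuts, as in matroid theory [GGW07].

**2.2 Definition.** Let $M\in\mathfrak K$ and $U\subseteq M$. A model $M'\in\mathfrak K$ is a *$U$-reduction* of $M$ if:

(a) $M\setminus U\subseteq M'\subseteq M$ as sets, and the two models agree on $M\setminus U$;

(b) every element of $M'\cap U$ has, in $M'$, the same row over $M\setminus U$ as some element of $U$ has in $M$;

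(c) every $B'\subseteq M'$ has a *lift*, that is, a set $B\subseteq M$ with $B\setminus U=B'\setminus U$ and $\kappa_M(B)\le\kappa_{M'}(B')$.

It is *proper* if $|M'|<|M|$. Note that if $U'\subseteq U\cap M'$, then any $U'$-reduction of $M'$ is again a $U$-reduction of $M$.

**2.3 Claim.** *There is an elementary $g$ such that $M\in\mathfrak K$ has a proper $U$-reduction whenever $|U|>g(\kappa(U))$.*

*Proof.* Let $j=\kappa(U)$ and $O=M\setminus U$. Take $\alpha,\beta$ as in 1.3(d). For $X\subseteq O$ put $\mu(X)=\min\{\kappa(X\cup Y):Y\subseteq U\}$. Clause 2.2(c) says that no value of $\mu$ decreases.

For $Y\subseteq U$, let $r(Y)$ be the rank of the matrix with rows $(\alpha(y),N[y,U\setminus Y])$, $y\in Y$. Let $L(Y)$ be the space of pairs $(u,u')\in\mathbb F^j\times\mathbb F^j$ for which some $\eta\in\mathbb F^Y$ satisfies
$$u=\sum_y\eta_y\alpha(y),\qquad \sum_y\eta_yN(y,y')+u'\cdot\overline{\alpha(y')}=0\quad(y'\in U\setminus Y).$$
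For $X\subseteq O$, let $r'(X)$ be the rank of the matrix with rows $(\overline{\beta(x)},N[x,O\setminus X])$, $x\in X$. Let $L'(X)$ be the space of pairs for which some $\xi\in\mathbb F^X$ satisfies
$$u'=\sum_x\xi_x\overline{\beta(x)},\qquad \sum_x\xi_xN(x,x')+u\cdot\beta(x')=0\quad(x'\in O\setminus X).$$

$(*)_1$ $\kappa(X\cup Y)=r'(X)+r(Y)-\dim(L'(X)\cap L(Y))$.

[Why? The displayed equations say exactly that $(\xi,\eta)$ is a linear relation among the rows of the cut matrix. On the space of these relations, the map $(\xi,\eta)\mapsto(u,u')$ has image $L'(X)\cap L(Y)$. Its kernel has dimension $|X|-r'(X)+|Y|-r(Y)$.]

For a subspace $L$ of $\mathbb F^{2j}$ put
$$\Theta_U(L)=\min_{Y\subseteq U}\bigl(r(Y)-\dim(L\cap L(Y))\bigr).$$
This function has values in $[-2j,0]$ and depends only on $(U,\alpha)$. We have $\mu(X)=r'(X)+\Theta_U(L'(X))$. Only the factorization $N=\alpha\cdot\beta$ was used. So this identity holds equally for any other labelled structure attached to $(O,\beta)$ by the same rule.

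Call $(j,\mathrm{Th}^q(U,\alpha),\Theta_U)$ the *type* of $U$. Fix such a type for every subset of $M$. The number of possible types of sets of cut rank at most $i$ is elementary in $i$.

$(*)_2$ If $Y\subsetneq Y^*\subseteq U$ have the same type, then $M$ has a proper $U$-reduction.

[Why? In the decomposition 1.3(d) of $M$ along $Y^*$, replace the labelled structure $Y^*$ by the labelled structure $Y$. The same labels occur in both, which gives 2.2(b). The depth $q$ theory is unchanged, so the result is in $\mathfrak K$. Since $\Theta_Y=\Theta_{Y^*}$, clause 2.2(c) holds. So we have a proper $Y^*$-reduction.]

Suppose now that $|U|\ge2$ and there is no proper $U$-reduction. For $v\in U$, the model $M-v$ is in $\mathfrak K$ and satisfies (a) and (b), so it violates (c). Thus $\Theta_{U-v}(L'(X))<\Theta_U(L'(X))$ for some $X\subseteq O$. This condition depends on $X$ only through $L'(X)$. So if $\sigma$ is the number of subspaces of $\mathbb F^{2j}$, a single $X$ serves for at least $|U|/\sigma$ elements $v$. Call these elements *critical*.

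By submodularity, $\mathcal Y=\{Y\subseteq U:\kappa(X\cup Y)=\mu(X)\}$ is closed under union and intersection. If $v$ is critical, there is $Y\subseteq U\setminus\{v\}$ with $\kappa_{M-v}(X\cup Y)<\mu(X)$. Then both $Y$ and $Y\cup\{v\}$ are in $\mathcal Y$.

Take a maximal chain in $\mathcal Y$. A critical $v$ lies in $Y_2\setminus Y_1$ for two consecutive members $Y_1\subset Y_2$. The sets $(Y_1\cup Y)\cap Y_2$ and $(Y_1\cup Y\cup\{v\})\cap Y_2$ are in $\mathcal Y$ and differ just by $v$. By maximality, $Y_2\setminus Y_1=\{v\}$. So the chain has more than $|U|/\sigma$ members.

Every $Y\in\mathcal Y$ has $\kappa(Y)\le r(Y)\le2j$, by $(*)_1$ and $\Theta_U\le0$. By $(*)_2$ the members of the chain have distinct types. This bounds $|U|$ by an elementary function of $j$. $\square_{2.3}$

**2.4 Definition.** A *marked partition* of $M$ is a partition together with a set $Z\subseteq M$ of *marks*, such that every element of a part $P$ has the same row over $M\setminus P$ as some element of $Z\cap P$.

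By 2.2(a),(b), if $P$ is a part, then the restriction of a marked partition to a $(P\setminus Z)$-reduction is again a marked partition.

**2.5 Observation.** *In a marked partition, suppose $\kappa(B)\le i$ and $|B\cap Z|\le a$. Then $B$ meets at most $a+2Q^i$ parts, and $\kappa((B\cap P)\setminus Z)\le2i+2a$ for every part $P$.*

*Proof.* By 1.3(c), each block of each part contains a mark, and $B$ has at most $Q^i$ blocks. So $B$ includes at most $a$ blocks of parts, and meets at most $2Q^i$ others. Next,
$$\kappa(B\cap P)\le i+\rho(P,B\setminus P)=i+\rho(Z\cap P,B\setminus P)\le 2i+a,$$
because the marks outside $B$ contribute rank at most $i$. Removing the marks from $B\cap P$ adds at most $a$. $\square_{2.5}$

**2.6 Claim.** *There is an elementary function $a$, with $a(i)\ge i$, having the following property. For every $s\ge1$, every model has a marked partition with parts of size at most $s$, such that $|B\cap Z|\le a(\kappa(B))$ whenever $|B|\le s$.*

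*Proof.* Among the partitions with parts of size at most $s$, choose one minimizing
$$\sum_P\bigl(\kappa(P)+\text{the number of blocks of }P\bigr).$$
In each part $P$ mark one element for each row over $M\setminus P$.

Let $|B|\le s$ and $i=\kappa(B)$. As long as subtracting some part from the current set lowers its cut rank, subtract that part. After at most $i$ steps we reach $B^*\subseteq B$ with $\kappa(B^*)\le i$ and $\kappa(B^*\setminus P)\ge\kappa(B^*)$ for all $P$. By 1.3(b),
$$\delta_P:=\kappa(P)-\kappa(P\setminus B^*)\ge0.$$

Compare our partition with the one formed by $B^*$ and the sets $P\setminus B^*$. Suppose $m$ of the old blocks meet $B^*$. They are replaced by at most $3Q^i$ new ones: the blocks of $B^*$, and at most two remnants adjacent to each. Minimality gives
$$m+\sum_P\delta_P\le b:=i+3Q^i.$$
So $B$ meets at most $b+i$ parts.

$(*)$ $\rho(P\cap B,M\setminus P)\le b+4i$ for every part $P$.

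[Why? If $P$ was subtracted, then $P\cap B$ is the difference of two sets of cut rank at most $i$, so $\kappa(P\cap B)\le2i$. Otherwise $P\cap B=P\cap B^*$. Put
$$\rho_1=\rho(P\cap B^*,B^*\setminus P),\qquad\rho_2=\rho(P\setminus B^*,M\setminus(P\cup B^*)).$$
Split the rows and the columns of $N[P,M\setminus P]$ according to $B^*$. The two off-diagonal submatrices have rank at most $i$, so $\kappa(P)\ge\rho_1+\rho_2-2i$. Also $\kappa(P\setminus B^*)\le\rho_2+i$. Hence $\rho_1\le\delta_P+3i$. Finally, $\rho(P\cap B^*,M\setminus P)\le\rho_1+i$.]

So $a(i)=(b+i)Q^{b+4i}$ works. $\square_{2.6}$

With $g$ and $a$ as above, define the elementary functions
$$c(i)=a(i)+2Q^i,\qquad e(i)=a(i)+g(2i+2a(i)),$$
$$f_0(i)=c(i)e(i),\qquad f_1(i)=2f_0(i+1)+1,\qquad f_2(i)=c(i)f_1(i).$$
Then $e\le f_0\le f_1\le f_2$. For $w\ge1$ let $s(w)=f_1(w-1)=2f_0(w)+1$.

**2.7 Claim.** *For all $n,w\ge1$, the class $\mathfrak K$ has an $(f_2,w)$-unbreakable member whose size lies in $[n,n+s(w)]$.*

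*Proof.* Write $s=s(w)$.

$(*)_1$ $\mathfrak K$ has an $f_0$-unbreakable member of size at least $n$.

[Why? By 1.3(e) some member has a well-linked set $W$ of size $n$. Take a smallest such member. A cut of rank $i$ has a side $B$ with $|B\cap W|\le i$, and then $\kappa(B\setminus W)\le2i$. By 2.2(c), $W$ stays well-linked in every $(B\setminus W)$-reduction. So none is proper, and $|B|\le i+g(2i)\le f_0(i)$.]

Let $M$ be a smallest $(f_0,w)$-unbreakable member of $\mathfrak K$ of size at least $n$. We may assume $|M|>n+s$. We first choose an $(f_1,w)$-unbreakable $M_0\in\mathfrak K$ with $|M_0|\ge n$.

*Case 1:* Some $A\subseteq M$ has $\kappa(A)\le w$ and $f_0(w)<|A|\le s$.

Put $M_0=M$.

*Case 2:* There is no such set.

Let $A$ have least size among the sets with $\kappa(A)\le w$ and $|A|>f_0(w)$; the universe is one of them. Then $|A|>s$. Choose $v\in A$ and put $M_0=M-v$. A cut of $M_0$ of rank $i\le w-2$ extends to a cut of $M$ of rank at most $i+1$. So it has a side of size at most $f_0(i+1)$.

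It remains to exclude a cut $(B,B')$ of $M_0$ of rank $w-1$ with $|B|,|B'|>s$. In $M$ both $B$ and $B'$ would have cut rank at most $w$. So $|A|\le|B|$, whence $|M\setminus A|>s$. Each of $A\setminus\{v\}$, $M\setminus A$, $B$, $B'$ now has at least $2f_0(w)+1$ elements. In the two by two table of their intersections, every row and every column therefore has an entry of size greater than $f_0(w)$. After possibly exchanging $B$ and $B'$,
$$|A\cap B|>f_0(w),\qquad |B'\setminus A|>f_0(w).$$
The complement of $A\cup B$ in $M$ is $B'\setminus A$, so $\kappa_M(A\cup B)\ge w$. Submodularity gives $\kappa_M(A\cap B)\le w$. As $v\notin B$, this contradicts the choice of $A$.

In both cases, apply 2.6 to $M_0$ and $s$, getting parts $P_1,\dots,P_r$ and marks $Z$. For $t=1,\dots,r$ let $M_t$ be a smallest $(P_t\setminus Z)$-reduction of $M_{t-1}$. Take $M_t=M_{t-1}$ when no reduction is proper. By 2.3, 2.5 and the note in 2.2,

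$(*)_2$ if $t\ge1$, $B\subseteq M_t$, $\kappa_{M_t}(B)\le i$ and $|B\cap Z|\le a(i)$, then $|B\cap P_t|\le e(i)$.

$(*)_3$ Every $M_t$ is $(f_2,w)$-unbreakable, and $M_r$ is $(f_0,w)$-unbreakable.

[Why? Let $B_t\subseteq M_t$ have cut rank $i<w$. Lift it successively to $B_{t-1},\dots,B_0$. Complementing all these sets if necessary, we have $|B_0|\le f_1(i)\le s$. So $B_0$ contains at most $a(i)$ marks, and every $B_\ell$ contains the same marks. By 2.5, $B_t$ meets at most $c(i)$ parts. For $\ell>t$ the set $B_t\cap P_\ell=B_0\cap P_\ell$ has at most $f_1(i)$ elements. For $\ell\le t$ the set $B_t\cap P_\ell=B_\ell\cap P_\ell$ has at most $e(i)$ elements, by $(*)_2$. So $|B_t|\le f_2(i)$, and $|B_t|\le f_0(i)$ if $t=r$.]

$(*)_4$ $|M_r|<|M|$.

[Why? Otherwise we are in Case 1 and every $M_t$ equals $M$. The set $A$ of that case contains at most $a(w)$ marks. By 2.5 and $(*)_2$, $|A|\le c(w)e(w)=f_0(w)$, a contradiction.]

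By the choice of $M$ it follows that $|M_r|<n$. Each step removes at most $s$ elements. So the last $M_t$ of size at least $n$ is as required. $\square_{2.7}$

**2.8 Conclusion.** *There is an elementary $f$ such that $\mathfrak K$ has an $f$-unbreakable member of every size $n\ge1$.*

*Proof.* Put $\nu(w)=256\,s(w)^2$, $u_j=10Q^j$ and
$$f(j)=f_2(2u_j)+\nu(2u_j).$$
If $n<\nu(1)$, any member of size $n$ will do. Otherwise let $w$ be maximal with $\nu(w)\le n$. Take $M$ from 2.7 and let $m=|M|$, so that $0\le m-n\le\sqrt m/16$.

For each $j\ge0$, consider the sets $B\subseteq M$ with at most $Q^j$ blocks and with $\kappa(B)\ge2u_j$. There are at most $(m+1)^{2Q^j}\le m^{4Q^j}$ of them. For each, fix a nonsingular $2u_j\times2u_j$ submatrix of $N[B,M\setminus B]$.

Choose $D\subseteq M$ of size $m-n$ uniformly at random. The probability that $D$ contains at least $u_j$ of the $4u_j$ indices of a given submatrix is at most
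$$2^{4u_j}(16\sqrt m)^{-u_j}=m^{-5Q^j}.$$
Since $\sum_jm^{-Q^j}<1$, we can fix $D$ for which this never happens. Then $M\setminus D\in\mathfrak K$ has size $n$.

Let $B_0$ have cut rank $j$ in $M\setminus D$. By 1.3(c), $B_0=B\setminus D$ for some $B\subseteq M$ with at most $Q^j$ blocks. If $\kappa_M(B)\ge2u_j$, the chosen submatrix keeps rank greater than $u_j>j$ after $D$ is deleted, which is impossible. So $\kappa_M(B)<2u_j$. If $2u_j\le w$, one side of the cut has at most $f_2(2u_j)$ elements. Otherwise $n<\nu(w+1)\le\nu(2u_j)$. $\square_{2.8}$

## §3 The spectra

**3.1 Definition** ([BKTW22]). Disjoint sets $P,P'$ in a binary structure are *homogeneous* if each binary predicate is constant on $P\times P'$ and on $P'\times P$. The structure has *twin-width at most $d$* if one can pass from the partition into singletons to the partition with one part, merging two parts at a time, so that at every stage each part is homogeneous with all but at most $d$ of the other parts.

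Codes of linear length for such structures are known [PSZ22]. We give a short construction which makes the cost of decoding evident.

**3.2 Claim.** *If $\mathfrak K$ is a definable class of binary structures of bounded twin-width, ordered or not, then $\mathrm{Spec}(\mathfrak K)\subseteq\mathrm{Lin}$.*

*Proof.* Let $M$ have twin-width at most $d$. List it as $v_0,\dots,v_{n-1}$ so that all parts occurring in 3.1 are intervals of the list. Let $A$ be the $0,1$-matrix of a binary predicate. For $1\le i,j<n$ put
$$\Delta(i,j)=A(i,j)+A(i-1,j)+A(i,j-1)+A(i-1,j-1)\pmod 2.$$
A *$t$-grid* in a matrix is a division of its rows into $t$ intervals and of its columns into $t$ intervals, with a $1$ in each of the $t^2$ zones.

$(*)$ $\Delta$ has no $(3d+4)$-grid.

[Why? Suppose it has one. Call the index $i$ *closed* once $v_{i-1},v_i$ lie in one part. Each merge closes one index. Stop when an interval of the grid first becomes wholly closed. By symmetry, assume that it is a row interval $I$. At most one column interval is then wholly closed. All $v_{i-1},v_i$ with $i\in I$ lie in one part $P$.

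If $i\in I$ and $\Delta(i,j)=1$, then $v_{j-1}$ or $v_j$ distinguishes $v_{i-1}$ from $v_i$. That element lies in $P$ or in one of the at most $d$ parts not homogeneous with $P$. One part serves in this way for at most three column intervals, since otherwise two of them are wholly closed. So there are at most $3d+3$ column intervals.]

By Marcus and Tardos [MT04], an $m\times m$ matrix with no $t$-grid has $O_t(m)$ ones. Pad $\Delta$ with zeros until its side is a power of two, and divide it repeatedly into quarters. At the level with $m\times m$ squares, the matrix recording the nonzero squares has no $(3d+4)$-grid. So there are $O_d(n)$ nonzero squares over all levels.

List them level by level. For each one of side greater than $1$, record four bits telling which of its quarters are nonzero. The record of a nonzero quarter is located by counting the preceding ones. Hence an entry of $\Delta$ can be found in logarithmic space. So can an entry of $A$, if we also store its first row and column, because
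$$A(i,j)=A(i,0)+A(0,j)+A(0,0)+\sum_{i'\le i,\ j'\le j}\Delta(i',j')\pmod2.$$
Unary predicates are stored directly.

Thus every member of $\mathfrak K$ of size $n$ has a code of $O(n)$ bits, from which its relations are computed in logarithmic space. Let the decoder return $0$ whenever it fails, so that every string codes some structure of size $n$.

Let $\psi$ define $\mathfrak K$. To recognize the spectrum of $\varphi$ on input $1^n$, guess a code and evaluate $\psi\wedge\varphi$. Each quantifier ranges over $O(n)$ bits. The atomic formulas are evaluated in the linear time hierarchy by 0.3(4). $\square_{3.2}$

**3.3 Proof of Theorem 0.1.** 1) The spectra are eventually periodic by [FM04]; see also [Sh04, §2]. Conversely, $\mathfrak K$ has members of all sizes, and every eventually periodic condition on the size is expressible using $<$.

2) Let $S\in\mathrm{Lin}$. By 0.3(4) there is a sentence $\theta$ which holds in $(\{0,\dots,n-1\},<,+)$ iff $n\in S$. By 1.3(e), $\mathfrak K$ has unbounded rank-width. Take $f$ from 2.8, and let $\pi(x,y,z)$ be the formula which 1.5 gives for $f$. Let $\varphi$ say that $\pi$ defines the addition of the order $<$, and that $\theta$ holds with $\pi$ in place of $+$. Every model of $\varphi$ has its size in $S$. For each $n\in S$, the member of size $n$ given by 2.8 satisfies $\varphi$.

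3) A hereditary class of ordered binary structures with exponential growth has bounded twin-width [BGOSTT24]. Now use 3.2 and part (2).

Both $\mathrm{Lin}$ and the family of eventually periodic sets are closed under complement. $\square_{0.1}$

**3.4 Conclusion.** *Let $\mathfrak K$ be a minor-closed class of unordered graphs which contains all planar graphs but not all graphs. Then $\mathrm{Spec}(\mathfrak K)=\mathrm{Lin}$, so it is closed under complement.*

*Proof.* $\mathfrak K$ has finitely many excluded minors [RS04], so it is definable. It has bounded twin-width [BKTW22], so 3.2 applies.

For the other inclusion it suffices, as in 3.3, to define an order and its addition, with parameters, on a planar graph of each large size $n$. Put $m=\lfloor\sqrt n\rfloor$. On $\{0,\dots,n-1\}$ join $i$ to $i+m$, and join $i$ to $i+1$ unless $m\mid i+1$. This is a grid with $m$ columns, having $m$ full rows and at most two further rows.

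Take as parameters the row and column numbers modulo $3$, and the further rows. Moves in the four directions are then definable, hence so are the order and the diagonals. Diagonals of the upper $m\times m$ square convert row numbers into column numbers, and add numbers below $m$ with carry. So the three base $m$ digits of a vertex are definable and can be added. $\square_{3.4}$

**3.5 Question.** Does 0.1(2) hold for definable hereditary classes of unordered graphs, perhaps with modular counting added to the logic? Does it hold for predicates of higher arity, with width measured as in [FM04] or [Sh04, §2]?
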